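\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{How many states of loop quantum gravity survive a cosmological constant?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the Hamiltonian constraint of the loop representation with a
cosmological constant, in the space of power series of Vassiliev
invariants, on any closed oriented three-manifold. No nonzero solution
is framing independent, which proves the strongest form of a suggestion
of Gambini and Pullin. Even if framing dependence is allowed, the
solutions form a finite dimensional space, which we determine. For
$\Lambda=0$ the space is infinite dimensional whenever the first Betti
number is positive.
\end{abstract}
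\maketitle

Why the cosmological constant is so small is a question that has often
been put to quantum gravity, mostly in its path integral form
\cite{Co,Ca}. Gambini and Pullin \cite{GaPu98} put it to the canonical
theory. They looked for solutions of the Hamiltonian constraint that are
power series in $\Lambda$ with Vassiliev invariants as coefficients.
They argued that each vacuum solution starts one such series, but that
the series is unlikely to be independent of the framing of the loops, as
diffeomorphism invariance demands. A cosmological constant would then
remove most of the states, and perhaps all of them. They stressed that
this was a plausibility argument.

Its setting is the doubly densitized Hamiltonian written in terms of the
loop derivative, whose action on Vassiliev invariants was developed in
\cite{GaGrPu}. Two solutions with $\Lambda\neq0$ had been found earlier:
the Kauffman bracket \cite{BrGaPu}, which is the loop transform of
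Kodama's Chern--Simons state \cite{Ko}, and the exponential of the
self-linking number \cite{GaPuGauss}. Both depend on the framing. Griego
\cite{Gr} asked whether there are other invariants compatible with the
Mandelstam identities. In \cite{GaPu96} it was proposed to read the
constraint as a skein relation, a point of view that we adopt. Later
work \cite{DGGP} found framing independent solutions of a different
Hamiltonian, but on trivalent networks, where the volume vanishes. To
our knowledge it has remained open whether framing independent solutions
with $\Lambda\neq0$ exist in the setting of \cite{GaPu98}, and how many
solutions there are altogether.

Here we answer both questions. We fix the leading term of each
constraint, allow arbitrary regularization dependent corrections, and
let space be any closed, connected, oriented three-manifold $\Sigma$. We
first show that no nonzero solution with cosmological constant is
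framing independent. We then show that the space ${\cal S}(\Sigma)$ of
all solutions, framing dependent or not, satisfies
\begin{equation}
\dim{\cal S}(\Sigma)=\delta_1N_{\rm CS}(\Sigma)+\delta_2N_{\rm ab}(\Sigma)<\infty .
\label{main}
\end{equation}
The number $N_{\rm CS}$ counts Kauffman brackets on $\Sigma$, and
$N_{\rm ab}$ counts Abelian states built from linking numbers in
$\Sigma$ and its double covers. The coefficients $\delta_r\in\{0,1\}$
depend only on the regularization, and both equal one for the
regularization supplied by the Kontsevich integral. Finally we compare
with the vacuum theory.

Let us specify the states. Since a spin network is a linear combination
of multiloops, we describe a state by its values on isotopy classes of
framed unoriented links $L\subset\Sigma$, the empty link included. A
{\em singularity} of a link is either a double point or a mark. A double
point stands for the positive minus the negative crossing, once the
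strands are oriented. A mark stands for the difference between adding
one twist to the framing and adding none. An invariant has order at most
$n$ if it vanishes on links with $n+1$ singularities. Following
\cite{GaPu98}, a state is a formal series
\begin{equation}
\Psi(L)=\sum_{n\ge0}v_n(L)\,\Lambda^{n-p},\qquad
v_n\ \text{of order at most}\ n,
\label{state}
\end{equation}
with $p$ any integer. We write $R=\CC[[\Lambda]]$ and $K=\CC((\Lambda))$.
The states form a vector space over $K$, and this is the meaning of
dimension in (\ref{main}). A state has $p=0$ precisely when, for all
$n$, it maps links with $n$ singularities into $\Lambda^nR$.

The constraints are local relations. A relation is a combination $X$ of
tangles in a ball, and $\Psi$ obeys it if $\Psi(X\cup Y)=0$ for every
ball in $\Sigma$ and every tangle $Y$ outside it. Up to terms with more
singularities, a singular tangle in a ball is determined by its chord
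diagram, in which each double point is drawn as a chord. A chord changes
sign when the strand at one of its ends is reversed, a mark is half a
chord with adjacent ends, and the four-term relation holds. On upward
strands, let $P_{ab}$ be the diagram that exchanges strands $a$ and $b$,
and $c_{ab}$ a chord between them. Let $U$ be the cup-cap diagram on two
strands, and $O$ a small unknot with trivial framing. We use the binor
convention \cite{RoSm}, in which a Wilson loop is minus the trace of the
holonomy. The Mandelstam identities are then
\begin{equation}
O+2=0,\qquad 1+U+P_{12}=0.
\label{mand}
\end{equation}
In terms of Pauli matrices $\tau_a^i$ inserted on strand $a$ one has
$P_{12}=-\frac12(1+\tau_1^i\tau_2^i)$, and hence
\begin{equation}
[P_{12},\tau_2^k]=i\epsilon_{ijk}\tau_1^i\tau_2^j .
\label{fierz}
\end{equation}

Consider a point where three strands meet with independent tangents. The
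vacuum Hamiltonian $\epsilon_{ijk}F^k_{ab}\tilde E^a_i\tilde E^b_j$
inserts the right hand side of (\ref{fierz}) on two of the strands,
contracted with the curvature. On Vassiliev invariants the curvature,
that is, the loop derivative, is a distribution
$\epsilon_{abc}\int dy^c\,\delta^3(x-y)$ supported on the strands
\cite{GaGrPu}. Its coefficient is the jump of the invariant across the
strand, which is a chord. Only the third strand survives contraction
with the tangents of the first two. The operator
$\det g\propto\epsilon_{abc}\epsilon_{ijk}\tilde E^a_i\tilde E^b_j\tilde E^c_k$
inserts $\epsilon_{ijk}\tau_1^i\tau_2^j\tau_3^k$, with the same
determinant of tangents. We drop the common prefactor, as in
\cite{GaPuGauss,GaPu96}, and absorb a nonzero constant in $\Lambda$. By
(\ref{fierz}) the leading terms of the two operators are
\begin{equation}
H=[P_{12},c_{23}]+[P_{23},c_{31}]+[P_{31},c_{12}],\qquad
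Q=6\,[P_{12},P_{23}].
\label{HQ}
\end{equation}

The passage to (\ref{HQ}) is the customary formal one, and from here on
we take it as a definition. By a {\em regularization} we mean any choice
of combinations of tangles $\hat H_0$ and $\widehat{\det g}$, and of two
Mandelstam relations, that begin with tangles representing (\ref{HQ})
and (\ref{mand}) and continue with arbitrary terms having more
singularities, finitely many for each number. These terms account for
the freedom in splitting intersections. As in \cite{GaPu98}, $\hat H_0$
lowers the order of an invariant and $\widehat{\det g}$ does not raise
it. The space ${\cal S}(\Sigma)$ consists of the states that obey the
two Mandelstam relations and
\begin{equation}
\hat H_0+\Lambda\,\widehat{\det g}=0 .
\label{ham}
\end{equation}

There is a canonical choice. The framed Kontsevich integral $Z$ is an
isomorphism from the completed space of (parenthesized) tangles to that
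of chord diagrams. It respects composition, juxtaposition and reversal
of strands, and it maps a singular tangle to its chord diagram plus
terms with more chords \cite{LeMu}. Applying $Z^{-1}$ to (\ref{mand})
and (\ref{HQ}) therefore gives a regularization. At a general vertex of
a spin network the constraint is a sum of copies of (\ref{HQ}) over
triples of strands. Imposing it there as well can only remove solutions,
and it removes none for the canonical choice.

We can now settle the question of framing. Let $\Psi\neq0$ be a
solution. After multiplying by a power of $\Lambda$ we may assume that
$p=0$ and that some $v_n$ has order exactly $n$. Choose a link $L$ with
$n$ singularities and $v_n(L)\neq0$. Next to $L$ place a single loop
made of three small petals that meet at a triple point. In other words,
close the three strands of (\ref{ham}) with the cyclic permutation
$C=P_{12}P_{23}$. Write $\Tr$ for the closure. The three terms of $H$
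are conjugate under $C$, and $CP_{12}=P_{13}$, $P_{12}C=P_{23}$, so
\begin{align}
\Tr(HC)&=3\Tr(c_{23}P_{13})-3\Tr(c_{23}P_{23})=3D-3\,\Theta\,O,\\
\Tr(QC)&=6\Tr(C^2)-6\Tr(1)=6(O-O^3).
\end{align}
Here $\Theta$ is a circle with one chord and $D$ is a pair of circles
joined by a chord. Reversing one circle of $D$ shows that $D=-D=0$. Now
take the coefficient of $\Lambda^{n+1}$ in (\ref{ham}). All corrections
have too many singularities to contribute, and each $O$ gives a factor
$-2$. We obtain
\begin{equation}
v_{n+1}(L\sqcup\Theta)=-6\,v_n(L)\neq0 .
\label{anomaly}
\end{equation}
But $\Theta$ is represented by the unknot with framing $+1$ minus the
unknot with framing $-1$. Therefore {\em for every $\Sigma$ and every
regularization, the only framing independent solution with cosmological
constant is $\Psi=0$.}

Of the Mandelstam identities we have used only $O=-2$, at leading order.
The conclusion thus also covers the products of Chern--Simons
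coefficients used in \cite{GaPu98,GaGrPu}. On a link with $|L|$
components these are $(-2)^{|L|}$ times polynomials in invariants that a
small unknot shifts by constants.

To find all the solutions we begin with the relations among chord
diagrams. Let $V=\CC^2$, and let $T$ be a symmetric $3\times3$ matrix of
indeterminates. Evaluate a diagram with $2k$ ends by the binor calculus,
replacing each chord $c_{ab}$ by $T_{ij}\tau_a^i\tau_b^j$. This
identifies the span of the diagrams modulo (\ref{mand}), before the
four-term relation is imposed, with
\begin{equation}
\left(\CC[T]\otimes V^{\otimes2k}\right)^{SL(2,\CC)} .
\label{cov}
\end{equation}
Indeed, cutting out $n$ labelled chords leaves a pairing of $4n+2k$
points. By the two fundamental theorems of invariant theory \cite{We},
pairings modulo (\ref{mand}) are exactly the invariants in
$V^{\otimes(4n+2k)}$. The sign rule restricts each end of a chord to the
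adjoint representation. Forgetting the order of the two ends and the
labels of the chords gives (\ref{cov}).

Imposing a further relation $X$ amounts to dividing $\CC[T]$ by the
ideal $I_X$ generated by the components of $X$. The reason is that
gluing $X$ to other diagrams is an equivariant contraction onto
$I_X\otimes V^{\otimes2k}$, and taking invariants is exact. There are
two such relations. The first is the four-term relation
$[c_{12},c_{13}+c_{23}]=0$. The second is $H+Q=0$, where chords are now
measured in units of $\Lambda$. Equation (\ref{fierz}) and the identity
$\epsilon_{ijm}T_{mk}+\epsilon_{imk}T_{mj}+\epsilon_{mjk}T_{mi}
=\epsilon_{ijk}\tr T$ give
$H+Q=i(\tr T-3)\,\epsilon_{ijk}\tau_1^i\tau_2^j\tau_3^k$. With $J_k$ the
generators of rotations, the two relations become
\begin{equation}
T_{kl}\,[J_k,T]=0\quad(l=1,2,3),\qquad \tr T=3 .
\label{Teq}
\end{equation}
The second equation is the counterpart of the trace condition of
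Capovilla, Dell and Jacobson \cite{CDJ} on the matrix relating curvature
and triad.

The first equation says that the image of $T$ lies in the Lie algebra of
the stabilizer of $T$. If $T$ has rank two or three, this algebra
contains a Borel subalgebra. A vector in a finite dimensional
representation that is annihilated by a Borel subalgebra is invariant,
so $T$ is a multiple of the identity. The solutions therefore form two
orbits,
\begin{equation}
T_{ij}=\delta_{ij}\qquad\text{and}\qquad T_{ij}=3n_in_j,\quad n\cdot n=1 .
\label{orbits}
\end{equation}
Their stabilizers are $\Gamma_1=SL(2,\CC)$ and the normalizer $\Gamma_2$
of a maximal torus.

Equations (\ref{Teq}) generate the whole ideal of these orbits, because
their linearization has no additional solutions. At the identity it
reads $[J_l,\delta T]=0$ and $\tr\delta T=0$, so $\delta T=0$. At
$n=(0,0,1)$ the equations with $l=1,2$ read
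$\delta T_{1l}[J_1,T]+\delta T_{2l}[J_2,T]=0$. They force
$\delta T_{11}=\delta T_{12}=\delta T_{22}=0$, the trace forces
$\delta T_{33}=0$, and only the two directions along the orbit remain.
Hence the diagrams with $2k$ ends, modulo all the relations, form the
finite dimensional space
\begin{equation}
{\cal D}_k={\cal D}^1_k\oplus{\cal D}^2_k,\qquad
{\cal D}^r_k=\left(V^{\otimes2k}\right)^{\Gamma_r}.
\label{Dk}
\end{equation}
Since $\Gamma_r$ is reductive, the pairing on ${\cal D}^r_k$ given by
joining all the ends is nondegenerate.

We next lift this result to all orders in $\Lambda$. Let ${\cal T}_k$ be
the $\Lambda$-adic completion of the $R$-module generated by the
elements $\Lambda^{-n}X$, where $X$ is a tangle with $2k$ ends and $n$
singularities. By (\ref{state}), $\Psi(X\cup Y)$ extends continuously to
$X\in{\cal T}_k$, with values in $\Lambda^{-p}R$. Let ${\cal C}_k$ be
the quotient of ${\cal T}_k$ by all the relations obeyed by every
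solution on every $\Sigma$. It has no torsion, and no nonzero element of
it is divisible by all powers of $\Lambda$. The Mandelstam relations and
$\Lambda^{-1}\hat H_0+\widehat{\det g}$ reduce modulo $\Lambda$ to
(\ref{mand}) and $H+Q$. Thus ${\cal C}_k/\Lambda{\cal C}_k$ is a
quotient of ${\cal D}_k$. By successive approximation in $\Lambda$,
lifts of a basis of ${\cal D}_k$ generate ${\cal C}_k$, which is
therefore free of finite rank.

The module ${\cal C}_0$ is a commutative algebra. It acts on
${\cal C}_k$ and on ${\cal S}(\Sigma)$ by adding a link in a small ball.
Since $R$ is complete, the images of the two idempotents of
${\cal D}_0=\CC\oplus\CC$ lift to idempotents $e_1,e_2\in{\cal C}_0$
with $e_1+e_2=1$. They split the solutions into two sectors,
\begin{equation}
{\cal S}(\Sigma)=e_1{\cal S}(\Sigma)\oplus e_2{\cal S}(\Sigma).
\end{equation}
We put $\delta_r=0$ if $e_r=0$, and $\delta_r=1$ otherwise. For the
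canonical regularization, evaluate the chords of $Z(L)$ at $\Lambda T$,
with $T$ in the $r$-th orbit (\ref{orbits}). This is a solution on $S^3$
whose value on $e_r$ is $1+O(\Lambda)$. In that case, therefore,
$\delta_1=\delta_2=1$.

Suppose that $e_r\neq0$. Then $e_r{\cal C}_0=Re_r$, and
$e_rL=\langle L\rangle_r\,e_r$ defines an invariant of links in a ball.
The Gram matrix of the lifts of a basis of ${\cal D}^r_k$ is invertible
modulo $\Lambda$, and hence invertible. These lifts are thus a basis of
$e_r{\cal C}_k$. It also follows that $e_rX=0$ if and only if $X$ is
{\em null}, meaning that $\langle X\cup Y\rangle_r=0$ for all tangles
$Y$ closing it. In particular the constraints and $1-e_r$ are null. We
conclude that {\em $e_r{\cal S}(\Sigma)$ consists exactly of the states
that obey all the null relations of $\langle\ \rangle_r$.} By continuity
it is enough to test finite combinations.

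It remains to identify the two invariants. Since $V$ is irreducible
under both groups, a twist acts in each sector as a scalar $a$. A mark
is half a chord with adjacent ends, so (\ref{Teq}) gives
\begin{equation}
a=1+\tfrac32\Lambda+O(\Lambda^2).
\label{twist}
\end{equation}
We write $\sigma$ for the positive crossing of two upward strands, and
$d=-2+O(\Lambda)$ for the value of the unknot. The way a small space of
tangles with four ends forces a skein relation is familiar from the
theory of braided categories \cite{MPS}.

In the first sector $1$ and $U$ are a basis for four ends, so
$\sigma=A+BU$. A quarter turn gives $\sigma^{-1}=B+AU$. Multiplying the
two expressions, and closing one strand of $\sigma$, we find
\begin{equation}
\sigma=A+A^{-1}U,\qquad d=-A^2-A^{-2},
\label{kauffman}
\end{equation}
and $a=-A^3$. By (\ref{mand}) and (\ref{twist}),
$A=-1-\frac12\Lambda+O(\Lambda^2)$, so that $R=\CC[[A+1]]$. Equations
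(\ref{kauffman}) are the Kauffman bracket relations. They reduce every
tangle to crossingless ones, which form a basis of ${\cal D}^1_k$, and
so they generate all the null relations. An $R$-valued invariant obeying
them has the form (\ref{state}), because each singularity produces a
factor $A-A^{-1}$ or $a-1$ (compare \cite{BFK}). Hence the first sector
has dimension $N_{\rm CS}(\Sigma)$, which we define as the rank of the
module of $\CC[[A+1]]$-valued invariants of links in $\Sigma$ that obey
(\ref{kauffman}).

This number is finite by the finiteness theorem for skein modules
\cite{GJS,BeDe}: for a closed oriented three-manifold, the vector space
over $\mathbb{Q}(A)$ spanned by framed links modulo (\ref{kauffman}) has
finite dimension.\footnote{The revised arXiv version of \cite{GJS}
states the theorem for the module completed at $A=-1$, which would also
suffice here. The form quoted is proved in \cite{BeDe}.} That dimension
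is an upper bound for $N_{\rm CS}(\Sigma)$.

In the second sector $V\otimes V=1\oplus\varepsilon\oplus W$, where
$\varepsilon$ is the sign character of $\Gamma_2$ and $W$ is irreducible
of dimension two. The elements $1$, $U$ and
$(\sigma-\sigma^{-1})/\Lambda$ are a basis for four ends, since modulo
$\Lambda$ only the last distinguishes $\varepsilon$ from $W$. Invariance
of $\sigma+\sigma^{-1}$ under a quarter turn then gives
\begin{equation}
\sigma+\sigma^{-1}=z\,(1+U)
\label{kauffman2}
\end{equation}
for some $z\in R$. The three projectors lift to idempotents $U/d$,
$\pi_\varepsilon$ and $\pi_W$. The eigenvalue of $\sigma$ on the first
is $a^{-1}$. The other two eigenvalues are distinct, so by
(\ref{kauffman2}) they are $x^{-1}$ and $x$, with $x+x^{-1}=z$ and
$x=-1+O(\Lambda)$.

We claim that $d=-2$ exactly. Let $d_\varepsilon=\Tr\pi_\varepsilon$.
Being invariant under a half turn, $\pi_\varepsilon$ can be regarded as
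a label on a doubled strand. Since $\varepsilon\otimes\varepsilon$ is
irreducible, the cup-cap $U_\varepsilon$ on two such strands is a
multiple $\kappa$ of the identity. Closing one doubled strand gives
$1=\kappa d_\varepsilon$, while
$U_\varepsilon^2=d_\varepsilon U_\varepsilon$ gives
$\kappa=d_\varepsilon$. As $d_\varepsilon=1+O(\Lambda)$, we get
$d_\varepsilon=1$, and so $\Tr\pi_W=d^2-2$. The closures of
$\sigma^{\pm1}$ now read
\begin{equation}
a^{\pm1}d=a^{\mp1}+x^{\mp1}+x^{\pm1}(d^2-2).
\end{equation}
Their sum and difference give
\begin{equation}
a+a^{-1}=(x+x^{-1})(d+1),\qquad
(a-a^{-1})(d+1)=(x-x^{-1})(d^2-3).
\end{equation}
Eliminating $a$ through $(a+a^{-1})^2-(a-a^{-1})^2=4$ leaves
\begin{equation}
(d+2)\left[d(d+1)^2+(x-x^{-1})^2(d^2+d-1)\right]=0 .
\end{equation}
The square bracket equals $-2$ at $\Lambda=0$. Hence $d=-2$ and
$z=-(a+a^{-1})$.

This sector is best described with oriented links and the rules
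\begin{equation}
L_\pm=-a^{\pm1}L_0,\qquad L\sqcup O=-L,
\label{rules}
\end{equation}
where $L_0$ is the oriented smoothing of a positive or negative
crossing. They imply that a twist gives a factor $a$ and a crossing
change a factor $a^{\pm2}$. A saddle move between antiparallel arcs
gives $-1$, as one sees by pushing one arc over the other and smoothing
both crossings. The rules thus make any two oriented tangles in a ball
with the same oriented ends proportional.

Replace each unoriented tangle by the sum of its orientations. Then
(\ref{kauffman2}) follows from (\ref{rules}): it is the first rule if
the two incoming ends are adjacent, and the saddle move if they are not.
Since (\ref{kauffman2}), $a$ and $d$ determine an invariant of links in
a ball \cite{Ka}, we have
\begin{equation}
\langle L\rangle_2=(-1)^{|L|}\sum_o a^{{\rm wr}(L,o)},
\label{LM}
\end{equation}
where $o$ runs over the orientations of $L$ and ${\rm wr}$ is the total
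self-linking number. This is the evaluation of the Kauffman polynomial
found by Lickorish and Millett \cite{LiMi}.

We will need a way to measure orientations. A {\em tether} is an arc
$\gamma$ joining two points $y,y'$ of a link, with a direction chosen on
the link at each end. Let $L^\gamma$ be obtained by pushing a finger
from $y$ along $\gamma$ and clasping the strand at $y'$ positively, and
put
\begin{equation}
t_\gamma L=\frac{2L^\gamma-(a^2+a^{-2})L}{a^2-a^{-2}} .
\end{equation}
Undoing the clasp is a crossing change. In the sum over orientations,
$t_\gamma$ therefore multiplies each term by $o(y)o(y')$, where
$o(y)=\pm1$ compares the orientation with the chosen direction. It
follows that {\em a combination is null if and only if, for each
orientation of its ends, its oriented expansion vanishes by
(\ref{rules}).} Sufficiency is clear from (\ref{LM}). For necessity,
close it with projectors $(1+t_\gamma)/2$ that select one orientation of
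the ends up to overall reversal. The two selected orientations
contribute equally.

On $\Sigma$ the orientations need only be defined locally. For
$w\in H^1(\Sigma;\ZZ_2)$ let $\Sigma_w$ be the corresponding double
cover, and $\ZZ_w$ the integers twisted by $w$. A {\em $w$-orientation}
of a link or a surface is an orientation of its lift to $\Sigma_w$ that
is reversed by exchanging the sheets. Let $G_w$ be the group of
$w$-oriented links modulo $w$-oriented cobordisms, mapped into $\Sigma$,
of even Euler characteristic $\chi$. The inverse in $G_w$ is reversal of
orientation, and the class $u$ of a small unknot satisfies $2u=0$. If
the class $[L,o]$ is torsion, let $\ell(L,o)$ be half the rational
self-linking number of the framed lift of $(L,o)$. We will show that the
second sector consists exactly of the states
\begin{equation}
\Psi(L)=\sum_w\sum_o a^{\ell(L,o)}f_w([L,o]),
\label{abelian}
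\end{equation}
where $o$ runs over the $w$-orientations of $L$ with torsion class, and
the $f_w$ are $K$-valued functions on the torsion subgroups of the $G_w$
with
\begin{equation}
f_w(g+u)=-f_w(g),\qquad f_w(-g)=f_w(g).
\label{f}
\end{equation}

We first determine the functions $\phi$ of framed $w$-oriented links
that obey (\ref{rules}). For $w=0$ this is Przytycki's $q$-analogue of
homology \cite{Pr}, and we adapt his result. Any $a^\ell f$ with
$f(g+u)=-f(g)$, extended by zero to the other classes, is such a
function. Indeed, smoothing a crossing changes $\ell$ by $\mp1$, and
each move in (\ref{rules}) changes the class by $u$.

For the converse, push a link into the $0$-handle and $1$-handles of a
handle decomposition of $\Sigma$. Opposite strands in a $1$-handle
cancel by saddle moves, and what remains is a tangle in a ball. Up to
the moves, the link is thus determined by its twisted cellular cycle.
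Adding the attaching circle of a $2$-handle, which is an unknot, changes
this cycle by a boundary. So homologous links are related by the moves,
and $G_w/\langle u\rangle=H_1(\Sigma;\ZZ_w)$.

Every class in $H_2(\Sigma;\ZZ_w)\cong H^1(\Sigma;\ZZ_w)$ is represented
by an embedded $w$-oriented surface $S$, which we take transverse to
$L$. Sweep $S$ with the level curves of a Morse function, framed by $S$.
Each critical point gives a factor $-1$ and each passage through $L$ a
factor $a^{\pm2}$, so
\begin{equation}
\phi(L,o)=(-1)^{\chi(S)}\,a^{2S\cdot L}\,\phi(L,o).
\label{sweep}
\end{equation}
If $[L,o]$ is not torsion, Poincar\'e duality provides an $S$ with
$S\cdot L\neq0$, and (\ref{twist}) forces $\phi(L,o)=0$. If $u=0$, there
is a closed $w$-oriented surface of odd $\chi$. Since
$\chi(S)\equiv w^2[S]$ modulo $2$, an embedded surface in its class also
has odd $\chi$, and (\ref{sweep}) forces $\phi=0$. If $u\neq0$, two
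links with the same class in $G_w$ are related by an even number of
moves, so $a^{-\ell}\phi$ depends only on the class. In all cases
$\phi=a^\ell f$ with $f(g+u)=-f(g)$.

Now let $\Psi$ obey all the null relations. A neighborhood of a tether,
or of two tethers with adjacent ends, is a ball, and in a ball tethers
act as signs. Inside $\Psi$ a tether can therefore be slid along the
link and passed through any strand, so $t_\gamma$ depends only on the
homotopy class of $\gamma$. For the same reason it changes sign when a
chosen direction is reversed, a trivial tether equals $1$,
$t_{\gamma^{-1}}=t_\gamma$, and $t_\gamma t_{\gamma'}=t_{\gamma\gamma'}$.

Add a small directed unknot $O$ at a base point, which multiplies $\Psi$
by $-2$, and choose a sheet of each $\Sigma_w$ above it. The tethers
from $O$ to itself are commuting involutions, so they represent
$H_1(\Sigma;\ZZ_2)$. Let $\Pi_w$ be the projector on which they equal
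$(-1)^{w(\gamma)}$. Suppose that $w$ is nonzero on some component of
$L$. Sliding the end of a tether from $O$ once around that component
gives $\Pi_wt_\gamma=-\Pi_wt_\gamma$, so this $w$ contributes nothing.
Otherwise let $o$ be a $w$-orientation of $L$. A tether from $O$ to the
$j$-th component carries the chosen sheet along, so $o$ supplies a
direction at its end. In the presence of $\Pi_w$ the resulting operation
$t_j$ does not depend on the tether. Define
\begin{equation}
\phi_w(L,o)=-\frac12\,\Psi\Big(\Pi_w\prod_j\frac{1+t_j}{2}\,(L\sqcup O)\Big).
\label{phi}
\end{equation}
The projectors sum to one, so $\Psi(L)=\sum_w\sum_o\phi_w(L,o)$.

Each $\phi_w$ obeys (\ref{rules}). A projector $(1+t_j)/2$ may be
repeated anywhere on its component, so we can use the same tethers for
$L_\pm$ and $L_0$, with one on each strand entering the crossing. These
two imply the projector between the two strands, in whose presence the
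first rule is a null relation. The second rule is the sum over the
orientations of a tethered unknot. Turning $O$ over shows that
$\phi_w(L,-o)=\phi_w(L,o)$. Hence $\Psi$ has the form (\ref{abelian}),
with $f_w$ as in (\ref{f}).

Conversely, (\ref{abelian}) obeys all the null relations, by the
criterion found above. It has the form (\ref{state}), since each
singularity multiplies each term by a factor of order $\Lambda$.
Inserting it in (\ref{phi}) returns $a^\ell f_w$, so different choices
of the $f_w$ give different states. The second sector therefore has
dimension $N_{\rm ab}(\Sigma)$, which we define as the number of
independent solutions of (\ref{f}), summed over $w$. It satisfies
\begin{equation}
N_{\rm ab}(\Sigma)\le\sum_{w\in H^1(\Sigma;\ZZ_2)}
\left|\operatorname{Tors}H_1(\Sigma;\ZZ_w)\right|<\infty ,
\label{Nab}
\end{equation}
and the proof of (\ref{main}) is complete.

Let us compare with the vacuum theory, which has the familiar solutions
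given by flat connections. For a representation
$\rho:\pi_1(\Sigma)\to SL(2,\CC)$, let
$W_\rho(L)=\prod_j(-\tr\rho(L_j))$. This invariant is framing
independent and has order zero. It therefore obeys $\hat H_0=0$ and the
Mandelstam relations in every regularization. It is not annihilated by
$\widehat{\det g}$, since $\Tr(QC)$ evaluates to $36$. The $W_\rho$ are
multiplicative on multiloops, so those with distinct characters are
linearly independent. If $b_1(\Sigma)>0$ there are infinitely many, even
with $\rho$ in $SU(2)$. On the other hand, $R$-valued solutions of
(\ref{ham}) with independent constant terms are independent over $K$.
Thus {\em when $b_1(\Sigma)>0$ the vacuum solutions form an infinite
dimensional space, and only a finite dimensional subspace of it can be
continued to $\Lambda\neq0$.} On these manifolds the recurrence of
\cite{GaPu98} is obstructed before any condition on the framing is
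imposed.

For example, take the canonical regularization. On $S^3$ we have
$N_{\rm CS}=N_{\rm ab}=1$, so the two previously known solutions span
the whole space. On $S^2\times S^1$ the skein module is a free module of
rank one plus torsion \cite{HoPr}, so $N_{\rm CS}=1$. For both classes
$w$ the torsion subgroup of $G_w$ is $\{0,u\}$, with $u\neq0$ because
$w^2=0$. There are therefore exactly three independent solutions. On the
three-torus $N_{\rm CS}\le9$ \cite{Car}, and $H_1(T^3;\ZZ_w)=\ZZ_2^2$
for each of the seven nonzero $w$. There are therefore at most
$9+1+28=38$. In the last two examples the vacuum theory has infinitely
many.

We end with the limits of these results. They concern formal series of
the form (\ref{state}) and constraints with leading terms (\ref{HQ}), in
which values on intersecting loops are given by nearby nonintersecting
ones. They do not cover Hamiltonians built from the volume operator,
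such as that of \cite{DGGP}, or states supported only on smooth loops.
The count (\ref{main}), unlike (\ref{anomaly}), uses both Mandelstam
identities. We have not considered an inner product or the algebra of
constraints. Within this space of states, diffeomorphism invariance in
the sense of \cite{GaPu98} does imply $\Lambda=0$. However, admitting
framed loops restores only finitely many states, all of a topological
character. Since the observed cosmological constant is not zero, we read
this as evidence that local degrees of freedom with $\Lambda\neq0$
require a larger space than that of Vassiliev series.

\end{document}
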